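# Cusp forms and parabolic cohomology in rank one: all lattices, all eigenvalues, and the exceptional dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruggeman, Choie, Miatello and Pohl attach to each cusp form on a $d$-dimensional rank-one locally symmetric space a parabolic cohomology class of degree $d-1$. They state that this map is bijective for torsion-free lattices and spectral parameters outside $\frac12\mathbb Z$, once extension, growth and boundary conditions are imposed on the cocycles. We treat all non-uniform lattices and all eigenvalues. We prove that the map is an isomorphism onto the full parabolic cohomology with smooth semi-analytic coefficients, with none of these conditions, if and only if $d\ne3$. We compute the cokernel for $d=3$, and the cohomology in all lower degrees. We also give a coefficient module for which the map is bijective in every dimension. Finally, we show that the earlier statement fails for $d=3$.

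## 1. Introduction

### 1.1 Setting

Let $S=G/K$ be a rank-one symmetric space of non-compact type and dimension $d$, where $G$ is the identity component of the isometry group. Let $o$ be the base point and put $|x|=\operatorname{dist}(o,x)$. Let $G=NAK$ be an Iwasawa decomposition and $B=K/M$ the boundary. Let $p,q$ be the root multiplicities and $\rho=p/2+q$.

Write $A=\{a(y):y>0\}$, where $a(y)$ acts on the two root spaces by $y$ and $y^2$. Normalize the metric by $|a(y)o|=|\log y|$. We identify $N$ with its Lie algebra $\mathfrak n$ and write $(n,y)$ for $na(y)o$. The ends of the geodesic $a(y)o$ are $\infty,0\in B$. The Poisson kernel is $r(k\infty;x)=y(k^{-1}x)$.

For $\nu\in\mathbb C$ put $s=\rho+\nu$ and $D=\Delta-\rho^2+\nu^2$, where $\Delta\ge0$ is the Laplacian. The spherical principal series acts on $V^\infty=C^\infty(B)$ and $V^\omega=C^\omega(B)$ by
$$(g\phi)(b)=r(b;go)^s\,\phi(g^{-1}b).$$

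Let $\Gamma\subset G$ be a non-uniform lattice, **possibly with torsion**. Let $\mathcal C\subset B$ be its set of cusps, and $\Gamma_c$ the stabilizer of $c=g_c\infty\in\mathcal C$. The space $\mathcal A^0$ of cusp forms consists of the $\Gamma$-invariant solutions of $Df=0$ that decay faster than every power of the height at each cusp. The module of *smooth semi-analytic vectors* is
$$V^{\omega^0,\infty}=\{\phi\in V^\infty:\phi\text{ is real-analytic outside finitely many cusps}\}.$$

Choose a $\Gamma$-invariant family of disjoint closed horoballs $H_c$, and let $S_0$ be the complement of their interiors. Fix a $\Gamma$-invariant regular decomposition of $S\cup\mathcal C$ into piecewise smooth cells, with finitely many orbits, of the following kind. The cells of positive dimension containing $c$ are the geodesic cones with vertex $c$ over the cells of a decomposition of $\partial H_c$. The cells containing no cusp lie in $S_0$. The standard tessellations of [BCMP] are of this kind. For general $\Gamma$, apply Selberg's lemma and [I] to triangulate $S_0$ equivariantly, and add the cones.

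As in [BCMP, §4.3], $H^i_{\rm pb}(\Gamma;V)$ is the cohomology of the complex of $\Gamma$-equivariant $V$-valued cellular cochains. A cocycle satisfies the *boundary condition* bdc if its value on each cell $X$ is analytic outside $X\cap\mathcal C$.

Let $\eta(f,u)=\iota_{u\nabla f-f\nabla u}\mathrm{vol}$ be Green's form. The period map of [BCMP] is
$$\beta f=[\psi^f],\qquad \psi^f(X)(b)=\int_X\eta\big(f,r(b;\cdot)^s\big)\qquad(f\in\mathcal A^0,\ \dim X=d-1).$$

### 1.2 Previous results

For $d=2$ and $|\operatorname{Re}\nu|<\frac12$, Bruggeman, Lewis and Zagier [BLZ, Theorem B] identified $\mathcal A^0$ with parabolic cohomology with smooth semi-analytic coefficients. Bunke and Olbrich [BO] described the ordinary cohomology of torsion-free rank-one lattices with distribution coefficients. Deitmar and Hilgert [DH] computed the cuspidal cohomology of arithmetic groups with analytic coefficients.

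For $d\ge3$, the only result on the bijectivity of $\beta$ that I know is [BCMP, Theorems 1 and 2]. It uses a submodule $V^{\rm excg}\subset V^{\omega^0,\infty}$, denoted there by $\mathcal V_\nu^{\omega^0,\infty,\rm excg}$. This submodule is defined by extension and growth conditions, recalled in §8. The result states that
$$\beta:\mathcal A^0\to H^{d-1}_{\rm pb}(\Gamma;V^{\rm excg})^{\rm bdc}$$
is bijective if $\Gamma$ is torsion-free, $|\operatorname{Re}\nu|<\rho$ and $\nu\notin\frac12\mathbb Z$. The superscript denotes the classes having a representative that satisfies bdc. For $\nu\in\frac12\mathbb Z\cap[0,\rho)$ it gives only an isomorphism onto a quotient. Torsion, the parameter $\nu=0$, and separation of singularities are left open in [BCMP, §13].

### 1.3 New results

Put
$$\mathcal X=(-\rho-2\mathbb N_0)\cup(-\tfrac p2-1-2\mathbb N_0)\subset\tfrac12\mathbb Z_{<0}.$$
Every eigenvalue $\rho^2-\nu^2$ has a parameter $\nu\notin\mathcal X$.

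The *line model* of $\phi\in V^\infty$ is the function $\phi^\flat(n)=(n^{-1}\phi)(0)$ on $N$. Let $\mathcal O(N)$ consist of the functions $\varphi$ on $N$ with the following property, for some $\varepsilon,C,k>0$. For each $n\in N$, the function $z\mapsto\varphi(nz)$ extends holomorphically to $\{z\in\mathfrak n_{\mathbb C}:|z|<\varepsilon\}$ and is bounded there by $C(1+|n|)^k$. For abelian $N$, this says that $\varphi$ is holomorphic of polynomial growth in a tube. Define the *uniformly analytic* modules
$$V^{\rm ua}_c=\{\phi\in V^\infty:(g_c^{-1}\phi)^\flat\in\mathcal O(N)\},\qquad V^{\rm ua}=\sum_{c\in\mathcal C}V_c^{\rm ua}\subset V^{\omega^0,\infty}.$$
Also define the infinite-dimensional space
$$\mathcal R=\bigoplus_{c\in\Gamma\backslash\mathcal C}C^\infty(\partial H_c)^{\Gamma_c}\big/C^\omega(\partial H_c)^{\Gamma_c}.$$

**Theorem A.** *Let $\Gamma$ be any non-uniform lattice and let $\nu\in\mathbb C\setminus\mathcal X$.*

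*(a) The map $\beta:\mathcal A^0\to H^{d-1}_{\rm pb}(\Gamma;V^{\omega^0,\infty})$ is an isomorphism if and only if $d\ne3$. More precisely, for $0\le i\le d-1$,*
$$H^i_{\rm pb}(\Gamma;V^{\omega^0,\infty})\cong\begin{cases}\mathcal A^0&i=d-1\ne2,\\ \mathcal A^0\oplus\mathcal R&i=d-1=2,\\ \mathcal R&i=2<d-1,\\ 0&\text{otherwise.}\end{cases}$$

*(b) In every dimension, $\beta:\mathcal A^0\to H^{d-1}_{\rm pb}(\Gamma;V^{\rm ua})$ is an isomorphism, and $H^i_{\rm pb}(\Gamma;V^{\rm ua})=0$ for $i<d-1$.*

*(c) For both modules, every class of degree $d-1$ has a representative satisfying* bdc. *Formula (6) below gives a left inverse of $\beta$ for every $\Gamma$-submodule of $V^\infty$ containing the values of the $\psi^f$.*

**Theorem B.** *Let $S$ be real hyperbolic $3$-space, let $\Gamma$ be torsion-free, and let $|\operatorname{Re}\nu|<1$, $\nu\ne-\frac12$. Then $\beta:\mathcal A^0\to H^2_{\rm pb}(\Gamma;V^{\rm excg})^{\rm bdc}$ has infinite-dimensional cokernel.*

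Thus [BCMP, Theorem 1] does not hold as stated for $d=3$, and Theorem A(b) supplies a replacement. The step of that proof which I cannot justify is in [BCMP, §11.3], where a locally constant sheaf is identified with the sheaf of smooth functions. For $d\ge4$ we neither use nor decide the statement about $V^{\rm excg}$. Theorem A(a) shows that the extension, growth and boundary conditions are then unnecessary.

Our resolution of the principal series is dual to the one used in [BO]. Separation of singularities, and the recovery of an eigenfunction by summing lifted cochains, are ideas from [BLZ].

From now on, $\nu\notin\mathcal X$.

## 2. Standard facts

**Coordinates** ([H]; see also [BCMP, §2]). Write $n=(n',n'')\in\mathbb R^p\times\mathbb R^q$. For suitably scaled $M$-invariant norms, put $Q_y(n)=(y^2+|n'|^2)^2+|n''|^2$. Then
$$r(m0;(n,y))=y\,Q_1(m)^{1/2}Q_y(n^{-1}m)^{-1/2},\qquad \phi^\flat(m)=Q_1(m)^{-s/2}\phi(m0).\tag{1}$$
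In the line model, $NM$ acts through its affine action on $N$, with no multiplier. The group $A$ acts by dilations times scalars. Hence $V_c^{\rm ua}$ does not depend on the choice of $g_c$.

The volume element is $y^{-2\rho-1}dn\,dy$, and
$$\Delta=-(y\partial_y)^2+2\rho\,y\partial_y-y^2\sum_{i\le p}X_i^2-y^4\sum_{i>p}X_i^2,\tag{2}$$
with left-invariant vector fields $X_i$ on $N$.

By (1) and continuity, $\Pi_b=(y/r(b;\cdot))^2$ is a polynomial of degree at most four in $(n,y)$. Its coefficients are smooth in $b\in B$, and $\Pi_\infty=1$. Since $r^s=y^s\Pi_b^{-s/2}$, this has two consequences:

- Each $b$-derivative of $r(b;x)^s$ grows at most exponentially in $|x|$, uniformly in $b$.
- At $b=\infty$, each such derivative is $y^s$ times a polynomial in $(n,y)$.

The line model identifies the vectors vanishing to infinite order at $\infty$ with the Schwartz space $\mathcal S(N)$. This is the characterization of Schwartz functions on an open Nash submanifold [AG, Theorem 5.4.1], applied to $N0\subset B$.

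**Poisson transform** ([KKMOOT], [OS]; see also [BS]). For $\nu\notin\mathcal X$, the map $\mathcal PT(x)=\langle T,r(\cdot;x)^s\rangle$ is a bijection from $C^\omega(B)'$ onto $\mathcal E=\{u\in C^\infty(S):Du=0\}$. It maps the distributions onto the elements of $\mathcal E$ of at most exponential growth.

**Mean values.** By the mean value theorem there is a smooth kernel $k(x,x')$, depending only on $\operatorname{dist}(x,x')$ and vanishing when this exceeds $1$, whose integral operator $J$ is the identity on $\mathcal E$. It satisfies $D_xk=D_{x'}k$.

**Cusps** ([GR]). The set $\Gamma\backslash\mathcal C$ is finite and $\Gamma\backslash S_0$ is compact. When working at one cusp, we conjugate it to $\infty$. Then $\Gamma_\infty\subset NM$, and $\Lambda=\Gamma_\infty\cap N$ is cocompact in $N$ and normal of finite index in $\Gamma_\infty$. By local elliptic estimates, the derivatives of a cusp form also decay rapidly.

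**Real analysis.** On a real-analytic manifold, the sheaf of real-analytic functions has no cohomology in positive degree ([C], [G]). Every smooth function on $\mathbb R^m$ is the sum of a real-analytic function and a Schwartz function. This is a case of Whitney's approximation theorem [W, Lemma 6].

**Rapidly decreasing functions.** Put $\mathcal D=C_c^\infty(S)$ and
$$\mathcal S=\{h\in C^\infty(S):\ \sup e^{m|x|}|\nabla^lh|<\infty\text{ for all }m,l\}.$$
This is a Fréchet $G$-module in which $\mathcal D$ is dense. By elliptic and Sobolev estimates on unit balls, its topology is also defined by the seminorms $\|e^{m|x|}\Delta^lh\|_{L^2}$.

Each of $e^{|x|}$ and $1+|n|+y+y^{-1}$ is bounded by a constant times a power of the other. So $\mathcal S$ is the space of Schwartz functions of $(n,y)\in\mathbb R^d$ that vanish for $y\le0$.

For $\Gamma'=\Gamma$ or $\Gamma_c$, put $\Sigma_{\Gamma'}h=\sum_{\gamma\in\Gamma'}\gamma h$. A ball of radius $R$ contains $O(e^{2\rho R})$ points of $\Gamma'o$, uniformly in its centre. Thus for $h\in\mathcal S$ the sum converges with all derivatives, and these are $O(e^{-m\operatorname{dist}(x,\Gamma'o)})$ for every $m$. In particular, $\Sigma_\Gamma h$ decays rapidly at all cusps, and $\Sigma_{\Gamma_\infty}h$ decays rapidly as $y\to0$ and as $y\to\infty$.

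## 3. A resolution of the principal series

We begin with a Carleman estimate.

**Lemma 1.** *Let $w\in\mathcal S$ or $w\in\Sigma_{\Gamma_\infty}\mathcal S$, and take norms in $L^2(S)$ or $L^2(\Lambda\backslash S)$ respectively. For $m\ge1$,*
$$(m-|\nu|^2)\,\|y^{-m}w\|\le\|y^{-m}Dw\|.\tag{3}$$
*If $Dw=0$ on $\{y<y_0\}$, then $w=0$ there.*

*Proof.* Put $y=e^t$ and $v=y^{-\rho-m}w$, and use the measure $dn\,dt$. By (2),
$$y^{-\rho-m}Dw=Lv+\nu^2v,\qquad Lv=-v''-2mv'-m^2v+Hv,$$
where $H=-e^{2t}\sum_{i\le p}X_i^2-e^{4t}\sum_{i>p}X_i^2$. The $X_i$ are skew-symmetric, so $H'\ge2H$. Integration by parts gives
$$-\operatorname{Re}\langle Lv,v'\rangle=2m\|v'\|^2+\tfrac12\langle H'v,v\rangle,$$
$$-\operatorname{Re}\langle Lv,v\rangle=-\|v'\|^2+m^2\|v\|^2-\langle Hv,v\rangle.$$
The sum of the right sides is at least $m(\|v\|^2+\|v'\|^2)=m\|v+v'\|^2$. Hence $\|Lv\|\ge m\|v+v'\|\ge m\|v\|$, which proves (3).

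If $Dw=0$ for $y<y_0$, then (3) gives $(m-|\nu|^2)\|(y/y_0)^{-m}w\|\le\|Dw\|$. Let $m\to\infty$. ∎

Define the continuous $G$-map
$$F:\mathcal S\to V^\infty,\qquad Fh(b)=\int_Sr(b;x)^sh(x)\,dx.$$

**Proposition 2.** *The sequences*
$$0\to\mathcal S\xrightarrow{D}\mathcal S\xrightarrow{F}V^\infty\to0,\qquad 0\to\mathcal D\xrightarrow{D}\mathcal D\xrightarrow{F}V^\omega\to0\tag{4}$$
*are exact. Hence so is their quotient $0\to\bar{\mathcal S}\to\bar{\mathcal S}\to\bar V\to0$, where $\bar{\mathcal S}=\mathcal S/\mathcal D$ and $\bar V=V^\infty/V^\omega$.*

*Proof.* Integration by parts gives $FD=0$.

For $m>|\nu|^2+1$, apply (3) to all $K$-translates of $w$, square, and integrate over $K$. The resulting weight is the spherical function $\int_Br(b;x)^{-2m}db\asymp e^{2m|x|}$. Therefore
$$\|e^{m|x|}w\|\le C_m\|e^{m|x|}Dw\|.$$
Applying this to each $\Delta^lw$ shows that $D:\mathcal S\to\mathcal S$ is injective with closed range.

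The transpose $F'$ is the Poisson transform on distributions, so it is injective. If $u\in\mathcal S'$ and $Du=0$, then $u(x)=\langle u,k(x,\cdot)\rangle$ has at most exponential growth. Thus the range of $F'$ is the weak-$*$ closed space $\ker(D|\mathcal S')$.

A continuous linear map of Fréchet spaces is onto if its transpose is injective with weak-$*$ closed range [T, Theorem 37.2]. So $F$ is onto. Its kernel is the annihilator of $\ker(D|\mathcal S')$, which is $\overline{D\mathcal S}=D\mathcal S$. The first sequence is therefore exact.

Clearly $F\mathcal D\subset V^\omega$. Suppose that $h\in\mathcal D$ and $Fh=0$, and write $h=Dw$ with $w\in\mathcal S$. By Lemma 1, $w$ vanishes for small $y$. It is analytic on the complement of a ball containing $\operatorname{supp}h$, and this complement is connected. Hence $w\in\mathcal D$.

Finally, let $\phi\in V^\omega$. By the closed graph theorem, $\mathcal P:C^\omega(B)'\to\mathcal E$ is an isomorphism of Fréchet spaces, where $\mathcal E$ is a closed subspace of $C(S)$. By Hahn–Banach, the functional $u\mapsto\langle\mathcal P^{-1}u,\phi\rangle$ is given by a compactly supported measure $\mu$. Evaluating it on $u=r(b;\cdot)^s$ gives $F(J\mu)=\phi$, and $J\mu\in\mathcal D$. ∎

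Let $\mathcal S_c\subset\mathcal S$ consist of the functions supported in some horoball centred at $c$.

**Lemma 3.** *We have $V^\omega\subset F\mathcal S_c\subset V_c^{\rm ua}$. Every $\phi\in V^\infty$ has the same Taylor series at $c$ as some element of $F\mathcal S_c$.*

*Proof.* Take $c=\infty$. The first inclusion follows from $\mathcal D\subset\mathcal S_\infty$. If $h$ is supported in $\{y\ge y_0\}$, then by (1),
$$(Fh)^\flat(m)=\int h(n,y)\,y^{s-2\rho-1}Q_y(n^{-1}m)^{-s/2}\,dn\,dy.$$

Give weight one to $y,n',z'$ and weight two to $n'',z''$. The polynomial $Q_y(nz)-Q_y(n)$ is homogeneous of weight four and vanishes at $z=0$. Since $Q_y(n)\ge y_0^4$, we obtain
$$|Q_y(nz)-Q_y(n)|\le C|z|\,Q_y(n)\qquad(z\in\mathfrak n_{\mathbb C},\ |z|\le1,\ y\ge y_0).$$
So the kernel $Q_y(n^{-1}mz)^{-s/2}$ is holomorphic for $z$ in a fixed ball, with a polynomial bound in $m,n,y$. Hence $(Fh)^\flat\in\mathcal O(N)$.

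Now write $\phi=Fh$ with $h\in\mathcal S$. By §2, the Taylor series of $\phi$ at $\infty$ is determined by the Euclidean moments of $y^{s-2\rho-1}h$. It therefore suffices to find a Schwartz function supported in $\{y\ge1\}$ with arbitrarily prescribed moments. We use Borel's construction.

Inductively choose $\theta_l\in C_c^\infty(\{y>1\})$ with vanishing moments of order less than $l$, such that $\theta_0+\dots+\theta_l$ has the prescribed moments of order $l$. These properties persist when $\theta_l$ is replaced by $R^{-d-l}\theta_l(\cdot/R)$ with $R\ge1$. Take $R$ so large that all derivatives of order at most $l$ are bounded by $2^{-l}(1+|n|+y)^{-l}$. Then $\sum_l\theta_l$ is the required function. ∎

## 4. Acyclicity

Let $\mathcal T_\varepsilon$ be the Fréchet space of functions $\varphi$ on $N$ for which each $z\mapsto\varphi(nz)$ extends holomorphically to $|z|<\varepsilon$, with
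$$\sup_n\sup_{|z|<\varepsilon}(1+|n|)^k|\varphi(nz)|<\infty\quad\text{for all }k.$$
Then
$$\mathcal T:=\bigcup_{\varepsilon>0}\mathcal T_\varepsilon=\mathcal S(N)\cap\mathcal O(N).\tag{5}$$

The inclusion $\subset$ follows from Cauchy's estimates. For the converse, let $\Phi$ be holomorphic and bounded by $M_1$ on $|z|<\varepsilon$, and bounded by $M_0\le M_1$ at the real points. For real $u,v$ with $|u+iv|<\varepsilon/4$, apply the two-constants theorem to $\zeta\mapsto\Phi(u+\zeta v)$ on the upper half-disc of radius $2$. It gives $|\Phi(u+iv)|\le M_0^\vartheta M_1^{1-\vartheta}$ with an absolute constant $\vartheta>0$. Taking $\Phi(z)=\varphi(nz)$ proves (5).

**Lemma 4.** *Let $(\Gamma',\mathcal M)$ be $(\Gamma,\mathcal D)$, or let $\Gamma'=\Gamma_\infty$ and $\mathcal M\in\{\mathcal D,\mathcal S,\mathcal S(N),\mathcal T\}$. Then $H_j(\Gamma';\mathcal M)=0$ for $j\ge1$, and $\Sigma_{\Gamma'}$ is injective on $H_0(\Gamma';\mathcal M)$.*

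*Proof.* First let $\mathcal M=\mathcal D$. Choose $\chi\in C^\infty(S)$ whose $\Gamma'$-translates form a locally finite partition of unity. The equivariant maps
$$h\mapsto(\chi\cdot\gamma^{-1}h)_\gamma,\qquad (h_\gamma)_\gamma\mapsto\sum_\gamma\gamma h_\gamma$$
make $\mathcal M$ a direct summand of the module of finitely supported families in $\mathcal M$, on which the group acts by translating the index. That module has no higher homology, and summation identifies its $H_0$ with $\mathcal M$. The class of $h$ is sent to $\chi\,\Sigma_{\Gamma'}h$. Both assertions follow.

In the other cases it suffices, by averaging over $\Gamma_\infty/\Lambda$, to treat $\Lambda$. As homology commutes with direct limits, we may replace $\mathcal T$ by $\mathcal T_\varepsilon$ with $\varepsilon$ small.

Since $nz=n+z+\frac12[n,z]$, the Gaussian $\chi_0(n)=e^{-|n|^2}$ lies in $\mathcal T_\varepsilon$ for small $\varepsilon$. Its periodization is positive and analytic on the compact manifold $\Lambda\backslash N$. So $\chi=\chi_0/\Sigma_\Lambda\chi_0$ also lies in $\mathcal T_\varepsilon$ for small $\varepsilon$.

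The action of $\Lambda$ on $\mathcal M$ has polynomial growth, and $1+|\lambda|\le C(1+|n|)(1+|\lambda n|)$. Hence the same two formulas make $\mathcal M$ a direct summand of the module $\mathfrak s(\Lambda;\mathcal M)$ of rapidly decreasing families. It remains to show that this module has no higher homology and that summation identifies its $H_0$ with $\mathcal M$.

Use Mal'cev coordinates $\lambda=\lambda_1^{k_1}\cdots\lambda_{d-1}^{k_{d-1}}$, with each $\lambda_i$ central modulo its predecessors. Rapid decrease in $\lambda$ means rapid decrease in the $k_i$. The sequence
$$0\to\mathfrak s(\Lambda;\mathcal M)\xrightarrow{\lambda_1-1}\mathfrak s(\Lambda;\mathcal M)\xrightarrow{\sum_{k_1}}\mathfrak s(\Lambda/\langle\lambda_1\rangle;\mathcal M)\to0$$
is exact, because a rapidly decreasing sequence with sum zero has rapidly decreasing partial sums. The Hochschild–Serre spectral sequence and induction on the number of coordinates finish the proof. ∎

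**Corollary 5.** *For $j\ge1$,*
$$H_j(\Gamma;V^\omega)=H_j(\Gamma_c;V^\omega)=H_j(\Gamma_c;V^\infty)=0.$$
*Also, the connecting map $\partial_*:H_1(\Gamma_c;\bar V)\to H_0(\Gamma_c;\bar{\mathcal S})$ is injective.*

*Proof.* For $j\ge2$, use (4) and Lemma 4. For $j=1$, the same results embed these groups in the kernel of $D$ on $\Sigma_\Gamma\mathcal D$, $\Sigma_{\Gamma_c}\mathcal D$ and $\Sigma_{\Gamma_c}\mathcal S$ respectively. The first two kernels consist of analytic functions vanishing on an open set. The third is zero by (3).

By Lemma 4, $H_1(\Gamma_c;\mathcal S)=0$ and $H_0(\Gamma_c;\mathcal D)\to H_0(\Gamma_c;\mathcal S)$ is injective. Thus $H_1(\Gamma_c;\bar{\mathcal S})=0$, which gives the last assertion. ∎

## 5. The period map and its inverse

Let $P^\bullet$ be the complex of finitely supported complex-valued cochains on the cells other than the cusp vertices. The corresponding open cells form a locally finite partition of $S\cong\mathbb R^d$. So $P^\bullet$ computes the compactly supported cohomology of $S$. This is $\mathbb C$ in degree $d$, by summation over the positively oriented $d$-cells, and zero otherwise. These cells have finite stabilizers. Hence $P^{d-\bullet}$ is a projective resolution of $\mathbb C$ over $\mathbb C[\Gamma]$.

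The cochains supported on cones with vertex $c$ form a subcomplex $P_c^\bullet$. Up to a shift by one, it is the complex of finitely supported cochains on $\partial H_c\cong\mathbb R^{d-1}$. Thus $P_c^{d-\bullet}$ is a projective resolution of $\mathbb C$ over $\mathbb C[\Gamma_c]$, and the inclusion $P_c\subset P$ respects the augmentations.

For a $\Gamma$-module $\mathcal M$, the map
$$\xi\otimes v\mapsto\Big(X\mapsto\sum_\gamma\xi(\gamma^{-1}X)\,\gamma v\Big)$$
identifies $P^\bullet\otimes_\Gamma\mathcal M$ with the equivariant cochains vanishing at the cusp vertices. Indeed, on each orbit it is the norm map for a finite stabilizer. In the same way, $P_c^\bullet\otimes_{\Gamma_c}\mathcal M$ is the shifted complex of equivariant cochains on $\partial H_c$. This gives the Poincaré duality
$$H_j(\Gamma_c;\mathcal M)\cong H^{d-1-j}(\Gamma_c;\mathcal M)$$
for every $\Gamma_c$-module $\mathcal M$.

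**Lemma 6.** *For every $\Gamma$-submodule $V\subset V^\infty$, we have $V^{\Gamma_c}=0$, and naturally in $V$,*
$$H^i_{\rm pb}(\Gamma;V)\cong H_{d-i}(\Gamma;V).$$

*Proof.* By Corollary 5, $(V^\infty)^{\Gamma_c}\cong H_{d-1}(\Gamma_c;V^\infty)=0$. So every equivariant $V$-valued $0$-cochain vanishes at the cusp vertices, and the complex defining $H_{\rm pb}$ is $P^\bullet\otimes_\Gamma V$. ∎

Let $\partial_*:H_1(\Gamma;V^\infty)\to H_0(\Gamma;\mathcal S)$ be the connecting map of (4), and put $\alpha=\Sigma_\Gamma\partial_*$. The values of $\alpha$ are invariant, decay rapidly, and are killed by $D$. We obtain a map
$$\alpha:H^{d-1}_{\rm pb}(\Gamma;V^\infty)\to\mathcal A^0.$$

Explicitly, lift a cocycle $\psi$ to an equivariant $\mathcal S$-valued cochain $\tilde\psi$ with $F\tilde\psi=\psi$. For each positively oriented $d$-cell $Z$, there is a unique $w_Z\in\mathcal S$ with $Dw_Z=\tilde\psi(\partial Z)$. Then
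$$\alpha[\psi]=\sum_Zw_Z.\tag{6}$$
We also write $\alpha$ for the induced map on $H^{d-1}_{\rm pb}(\Gamma;V)$ when $V\subset V^\infty$.

**Proposition 7.** *For $f\in\mathcal A^0$, the cochain $\psi^f$ is a $V^{\rm ua}$-valued cocycle satisfying* bdc, *and $\alpha\beta f=f$.*

*Proof.* Put $\tilde\psi(X)(x)=\int_X\eta(f,k(x,\cdot))$. This cochain is equivariant. Its value lies in $\mathcal D$ if $X$ contains no cusp. If $X$ is a cone with vertex $c$, its value lies in $\mathcal S_c$, by the rapid decay of $f$ and $\nabla f$.

Since $J$ fixes $r(b;\cdot)^s$, Fubini's theorem gives $F\tilde\psi=\psi^f$. By Lemma 3, $\psi^f$ has values in $V^{\rm ua}$ and satisfies bdc.

The exterior derivative of $\eta(f,u)$ is $(f\,Du-u\,Df)\,\mathrm{vol}$. So Stokes' theorem gives
$$\tilde\psi(\partial Z)(x)=\int_Zf(x')\,D_{x'}k(x,x')\,dx'=Dw_Z(x),\qquad w_Z=J(f1_Z)\in\mathcal S.$$
As $FD=0$, the cochain $\psi^f$ is a cocycle. Finally, $\sum_Zw_Z=Jf=f$. ∎

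## 6. Reduction to the cusps

Let $V_c^{\rm an}$ be the space of $\phi\in V^\infty$ that are analytic on $B\setminus\{c\}$.

**Proposition 8.** *Let $(V_c)_{c\in\mathcal C}$ be subspaces with $V^\omega\subset V_c\subset V_c^{\rm an}$ and $\gamma V_c=V_{\gamma c}$ for $\gamma\in\Gamma$. Put $V=\sum_cV_c$. Then the natural map*
$$\bigoplus_{c\in\Gamma\backslash\mathcal C}H_j(\Gamma_c;V_c)\to H_j(\Gamma;V)$$
*is bijective for $j\ge2$. For $j=1$ it is injective, with image $\ker\alpha$.*

*Proof.* If a finite sum $\sum\phi_c$ with $\phi_c\in V_c$ is analytic, then each $\phi_c$ is analytic at $c$. Hence $V/V^\omega=\bigoplus_{c\in\mathcal C}V_c/V^\omega$, and Shapiro's lemma gives
$$H_j(\Gamma;V/V^\omega)=\bigoplus_{c\in\Gamma\backslash\mathcal C}H_j(\Gamma_c;V_c/V^\omega).\tag{7}$$
By Corollary 5, dividing $V$ or $V_c$ by $V^\omega$ induces a bijection on $H_j$ for $j\ge2$ and an injection on $H_1$. This proves everything except the description of the image for $j=1$. That image lies in $\ker\alpha$, because $H_1(\Gamma_c;V^\infty)=0$.

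Conversely, let $\xi\in H_1(\Gamma;V)$ with $\alpha\xi=0$. Let $(\xi_c)$ be its image in (7), and $\bar\xi_c$ the image of $\xi_c$ in $H_1(\Gamma_c;\bar V)$. Represent $\partial_*\bar\xi_c\in H_0(\Gamma_c;\bar{\mathcal S})$ by $h_c\in\mathcal S$, and put $w_c=\Sigma_{\Gamma_c}h_c$. Changing $h_c$ by an element of $\mathcal D$, we can change $w_c$ by any smooth invariant function with compact support modulo $\Gamma_c$.

Since $D\partial_*\bar\xi_c=0$, the function $Dw_c$ has compact support modulo $\Gamma_c$. By Lemma 1, $w_c$ vanishes outside some horoball at $c$. After a change as above, we may assume that $w_c$ is supported in $H_c$.

By naturality of the connecting maps, $\partial_*\xi$ and $\sum_ch_c$ have the same image in $H_0(\Gamma;\bar{\mathcal S})$. Applying $\Sigma_\Gamma$, we find that
$$\alpha\xi-\sum_{c\in\Gamma\backslash\mathcal C}\ \sum_{\gamma\in\Gamma/\Gamma_c}\gamma w_c$$
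has compact support modulo $\Gamma$. The horoballs are disjoint and $\alpha\xi=0$. So each $w_c$ has compact support modulo $\Gamma_c$, and we may assume that $w_c=0$.

Lemma 4 now gives $\partial_*\bar\xi_c=0$, and Corollary 5 gives $\bar\xi_c=0$. The connecting map $H_1(\Gamma_c;V_c/V^\omega)\to H_0(\Gamma_c;V^\omega)$ factors through $H_1(\Gamma_c;\bar V)$, so it kills $\xi_c$. Thus $\xi_c$ lifts to $H_1(\Gamma_c;V_c)$. The sum of these lifts maps to $\xi$, since $H_1(\Gamma;V)$ injects into (7). ∎

The proposition applies to $V^{\rm ua}$ by Lemma 3. It applies to $V^{\omega^0,\infty}$ by the following separation of singularities.

**Lemma 9.** $V^{\omega^0,\infty}=\sum_{c\in\mathcal C}V_c^{\rm an}$.

*Proof.* Let $\phi$ be smooth on $B$ and analytic outside a finite set $E$, and let $c\in E$. The open sets $B\setminus\{c\}$ and $(B\setminus E)\cup\{c\}$ cover $B$ and meet in $B\setminus E$. The sheaf of analytic functions on $B$ has no $H^1$. So by Mayer–Vietoris, $\phi=\phi_1+\phi_2$ on $B\setminus E$, with $\phi_1$ and $\phi_2$ analytic on the two open sets respectively.

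The function $\phi_1=\phi-\phi_2$ extends smoothly across $c$, so $\phi_1\in V_c^{\rm an}$. Apply induction on $|E|$ to $\phi-\phi_1$. ∎

## 7. Proof of Theorem A

**Proposition 10.** *Let $j\ge1$. Then $H_j(\Gamma_c;V_c^{\rm ua})=0$, and*
$$H_j(\Gamma_c;V_c^{\rm an})\cong\begin{cases}C^\infty(\partial H_c)^{\Gamma_c}/C^\omega(\partial H_c)^{\Gamma_c}&j=d-2,\\0&j\ne d-2.\end{cases}$$

*Proof.* Take $c=\infty$. For either module $V_c$, Corollary 5 gives
$$H_j(\Gamma_c;V_c)\cong H_{j+1}(\Gamma_c;V^\infty/V_c).\tag{8}$$

In the line model, Lemma 3 gives $V^\infty=\mathcal S(N)+V_c^{\rm ua}$. By (5), $V^\infty/V_c^{\rm ua}\cong\mathcal S(N)/\mathcal T$. By Lemma 4, this quotient has no homology in degrees $\ge2$. This proves the first assertion.

The line model also defines an equivariant map $V^\infty\to C^\infty(N)/C^\omega(N)$ with kernel $V_c^{\rm an}$. By Whitney's theorem, its restriction to $\mathcal S(N)$ is already onto. So (8) and Poincaré duality give
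$$H_j(\Gamma_c;V_c^{\rm an})\cong H^{d-2-j}\big(\Gamma_c;C^\infty(N)/C^\omega(N)\big).$$

The sheaves of smooth and of analytic functions have no higher cohomology on $N$ or on $\Lambda\backslash N$. By the Cartan–Leray spectral sequence,
$$H^i(\Lambda;C^\infty(N))=H^i(\Lambda;C^\omega(N))=0\qquad(i\ge1).$$
The same holds for $\Gamma_c$, by averaging. Hence $C^\infty(N)/C^\omega(N)$ has cohomology only in degree zero, where it is $C^\infty(N)^{\Gamma_c}/C^\omega(N)^{\Gamma_c}$. Finally, $N\cong\partial H_c$ equivariantly. ∎

*Proof of Theorem A.* Let $V=\sum_cV_c$ be $V^{\omega^0,\infty}$ or $V^{\rm ua}$. Lemma 6 and Propositions 7 and 8 give
$$H^{d-1}_{\rm pb}(\Gamma;V)=\beta\mathcal A^0\oplus\bigoplus_{c\in\Gamma\backslash\mathcal C}H_1(\Gamma_c;V_c),$$
with $\beta$ injective, and
$$H^i_{\rm pb}(\Gamma;V)\cong\bigoplus_{c\in\Gamma\backslash\mathcal C}H_{d-i}(\Gamma_c;V_c)\qquad(i\le d-2).$$
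Proposition 10 now yields (a) and (b).

A class coming from $H_1(\Gamma_c;V_c)$ is represented in $P_c^{d-1}\otimes_{\Gamma_c}V_c$. The corresponding cocycle vanishes on cells without cusps and takes values in $V_{c'}$ on cones with vertex $c'$. So it satisfies bdc. Together with Proposition 7, this proves (c). ∎

## 8. Proof of Theorem B

Here $N=\mathbb R^2$, $s=1+\nu$, and $\sigma:=\operatorname{Re}s\in(0,2)$. Assume that $\infty$ is a cusp. Since $\Gamma$ is torsion-free, $\Gamma_\infty$ is a lattice of translations.

We recall the definition of $V^{\rm excg}$ from [BCMP, §9.3]. A vector $\phi\in V^{\omega^0,\infty}$ belongs to it if there are a finite set $E\subset\mathcal C$ and a solution $u$ of $Du=0$ as follows. The function $u$ is defined outside the union of a compact set and Siegel domains $g_c(C_c\times[y_c,\infty))$, with $c\in E$ and $C_c\subset N$ compact, and it satisfies:

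- (E1) $e^{s|x|}u(x)$ extends analytically across $B\setminus E$, with boundary values $\phi$.
- (E2) $u$ is bounded.
- (E3) For $c\in E$, $u(g_c(n,y))=O(y^{-\sigma})$ as $y\to\infty$, locally uniformly in $n\notin C_c$.

At finite boundary points, (E1) says that $y^{-s}u$ extends analytically to $y=0$ with value $\phi^\flat$. Its Taylor coefficients $a_m(n)$ in $y$ satisfy
$$m(m+2\nu)a_m+(\partial_1^2+\partial_2^2)a_{m-2}=0.$$
Since $\nu\ne-\frac12$, the vector $\phi$ determines $u$ near these points.

We construct vectors $g$ that violate (E3) by a logarithm, although all the differences $\lambda g-g$ with $\lambda\in\Gamma_\infty$ satisfy it.

### 8.1 A family of eigenfunctions

Put $R_\pm=(|n|^2+(y\pm t)^2)^{1/2}$ and
$$\kappa(n,y,t)=\frac1{R_+R_-}\Big(\frac2{R_++R_-}\Big)^{2\nu}.$$
Let $\ell$ be the distance from $(n,y)$ to $(0,t)$. Then $\sinh\ell=R_+R_-/(2yt)$ and $e^\ell=(R_++R_-)^2/(4yt)$. So $(yt)^s\kappa=e^{-\nu\ell}/(2\sinh\ell)$, which is killed by $D$ for $\ell>0$. Moreover,
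$$|\kappa|\ll R_+^{1-2\sigma}R_-^{-1},\qquad|\partial_t\kappa|\ll R_+^{1-2\sigma}R_-^{-2}.\tag{9}$$

For a trigonometric polynomial $T(\tau)=\sum_{m\ge1}c_me^{im\tau}$, define
$$v(n,y)=y^s\int_1^\infty\kappa(n,y,t)\,T(\sqrt t)\,\frac{dt}t.$$
Then $Dv=0$ outside the ray $\{n=0,\ y\ge1\}$.

**Lemma 11.**

*(i) The function $v$ satisfies (E1) with $E=\{\infty\}$, for some $g\in V_\infty^{\rm an}$.*

*(ii) It is bounded outside $\{|n|\le1,\ y\ge\frac12\}$.*

*(iii) As $y\to\infty$, locally uniformly in $n\ne0$,*
$$v(n,y)=\tfrac12\,y^{-s}\,T(\sqrt y)\log y+O(y^{-\sigma}).$$

*Proof.* (i) Near any point $(n_0,0)$, the functions $t^{2s}\kappa$ with $t\ge1$ are holomorphic and uniformly bounded on a fixed complex neighbourhood. So $y^{-s}v$ is analytic there, with boundary value
$$g^\flat(n)=\int_1^\infty(|n|^2+t^2)^{-s}\,T(\sqrt t)\,\frac{dt}t.$$
In the coordinate $z=n/|n|^2$ at $\infty$, formula (1) gives
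$$g=(1+|z|^2)^s\int_1^\infty(1+|z|^2t^2)^{-s}\,T(\sqrt t)\,\frac{dt}t.$$
For $z\ne0$, move the path of integration to $1+e^{i\pi/4}[0,\infty)$. This is allowed because the integrand is $O(|t|^{-1-2\sigma})$ in the sector between the paths. On the new path, $|1+|z|^2t^2|\ge1$, and $T(\sqrt t)$ decays faster than every power of $|t|$. Hence $g$ extends smoothly to $z=0$.

(ii) Where $\ell\ge1$, the function $(yt)^s\kappa$ is bounded. This part of the integral therefore contributes $O(\int_1^\infty t^{-\sigma-1}dt)$ to $v$. Where $\ell\le1$, we have $t\asymp y$ and $y\ge1/e$. Also $R_-\ge\frac12$ in the region considered. By (9), this part contributes $O(y^{-\sigma}\log(2+y))$.

(iii) For $|t-y|\le\sqrt y$ we have $t=y+O(R_-)$ and $R_+=2y+O(R_-)$. Therefore
$$\frac{\kappa\,T(\sqrt t)}t=\frac{y^{-2s}}{2R_-}\Big(T(\sqrt y)+O(R_-/\sqrt y)\Big).$$
The integral of $1/R_-$ over this interval is $2\operatorname{arsinh}(\sqrt y/|n|)=\log y+O(1)$. This gives the main term, with error $O(y^{-\sigma})$.

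On the two remaining intervals, integrate by parts, using $\int_t^\infty T(\sqrt\tau)\,d\tau/\tau=O(t^{-1/2})$. By (9), the boundary terms at $t=1$ and $t=y\pm\sqrt y$ are $O(y^{-2\sigma})$. The remaining integral is bounded by a constant times
$$\int_{t\ge1,\ |t-y|\ge\sqrt y}(y+t)^{1-2\sigma}\,|t-y|^{-2}\,t^{-1/2}\,dt.$$
Splitting at $y/2$ and $2y$ shows that this is $O(y^{-2\sigma})$. Multiplication by $y^s$ gives (iii). ∎

The main term in (iii) does not depend on $n$. Hence $\lambda v-v$ satisfies (E1)–(E3) for every translation $\lambda$, and
$$\lambda g-g\in V^{\rm excg}\qquad(\lambda\in\Gamma_\infty).\tag{10}$$

On the other hand, if $T\ne0$, then
$$\gamma g-g\notin V^{\rm excg}\qquad(\gamma\in\Gamma\setminus\Gamma_\infty).\tag{11}$$

To see this, suppose that $u$ satisfies (E1)–(E3) for $\gamma g-g$. For large $R$, the functions $u$, $v$ and $\gamma v$ are all defined and analytic on the connected region $\{|n|>R,\ y>0\}$. By uniqueness near the boundary and analytic continuation, $u=\gamma v-v$ there.

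Fix $n$ with $|n|>R$ and let $y\to\infty$. Then $u=O(y^{-\sigma})$, by (E3) if $\infty\in E$ and by (E1) otherwise. Also $\gamma v=O(y^{-\sigma})$, because $\gamma^{-1}(n,y)$ tends to a finite boundary point and has height $\asymp1/y$. So $v=O(y^{-\sigma})$. This contradicts Lemma 11(iii), since $T$ is periodic and non-zero.

### 8.2 The extra classes

Choose one edge in each $\Gamma_\infty$-orbit of edges ending at $\infty$, oriented towards $\infty$. Let $\zeta$ be the equivariant $1$-cochain with value $g$ on these edges and value zero on all other $\Gamma$-orbits of edges. Let $\psi_T=\delta\zeta$ be its coboundary. It depends linearly on $T$.

The cocycle $\psi_T$ vanishes on $2$-cells that do not meet $\Gamma\infty$. On a $2$-cell with vertex $\infty$, its value is $\lambda g-\lambda'g$ for some $\lambda,\lambda'\in\Gamma_\infty$. By (10), it therefore defines a class
$$[\psi_T]\in H^2_{\rm pb}(\Gamma;V^{\rm excg})^{\rm bdc}.$$
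Since $\psi_T$ is a coboundary with values in $V^\infty$, we have $\alpha[\psi_T]=0$.

Suppose that $[\psi_T]=\beta f$. Then $f=\alpha\beta f=0$, so $\psi_T=\delta\zeta'$ for a $V^{\rm excg}$-valued cochain $\zeta'$. By Theorem A(a), $H^1_{\rm pb}(\Gamma;V^{\omega^0,\infty})=0$. Hence $\zeta-\zeta'=\delta\xi$ for an equivariant $0$-cochain $\xi$, which vanishes at the cusps by Lemma 6.

Now work modulo $V^{\rm excg}$, so that $\delta\xi\equiv\zeta$. The cochain $\zeta$ vanishes on the connected $1$-skeleton of $S_0$. So $\xi$ is congruent to a constant $\xi_0$ on the vertices of $S_0$. Evaluating on a chosen edge and on its translate by $\gamma$ gives $g\equiv-\xi_0\equiv\gamma g$ for all $\gamma\in\Gamma$. By (11), $T=0$.

Thus $T\mapsto[\psi_T]$ embeds an infinite-dimensional space in the cokernel of $\beta$. ∎
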